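\documentclass[12pt]{article}
\usepackage{amsmath}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}

\begin{document}

\begin{center}
{\large \bf When Does Gravitational Lensing Determine\\ the Cosmological Term?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We study lensing with no expansion in the lens mass or in $\La$. For a point
lens, the metric on the observer's light cone differs from the Schwarzschild one
by a single factor $1-\La\rho^2/3$, where $\rho$ is the impact parameter. For an
arbitrary lens in an arbitrary space-time, the optical data and the matter flux
on a cone without multiple images are compatible with every $\La$. Two images of
one source, however, obey an exact identity in which $\La$ enters linearly, with
a positive coefficient. This term is too small to be observed, but it cannot be
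absorbed into distances, and in principle it determines $\La$ without any
assumption of homogeneity.
\end{abstract}

\bigskip

Islam \cite{isl} noticed that the orbit equation for light in the
Schwarzschild--de Sitter metric \cite{kot} contains no $\La$. Rindler and Ishak
\cite{rin} objected that the measured angles do contain it. Khriplovich and
Pomeransky \cite{kp} then showed, for small angles and a weak point lens, that
all ``long-distance'' corrections cancel for an observer at rest in the
Friedmann--Robertson--Walker (FRW) coordinates. They left open whether there are
``short-distance'' corrections of relative order $\La\rho^2$. The cancellation
was confirmed in Refs.~\cite{par,sph,but,hhb}, and recently for time delays,
including their first correction, in Ref.~\cite{tbb}. At the open order, Sereno
\cite{ser} found a term $2mb\La/3$ in the bending angle, and small
$\La$-dependent terms were also found in Swiss-cheese models \cite{kcd}. These
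calculations use a particular background and a particular definition of
distances, so they do not decide whether another model could absorb such terms.
The model-independent approach of Refs.~\cite{ks,ell,cm} works directly with the
data on the past light cone, but it leaves out the caustics (see \cite{sto}), and
the same data can be evolved with or without $\La$ \cite{vb}. Additional
information, such as the redshift drift, has been invoked for universes that are
spherical about the observer \cite{as}. Here we first make the result of
Ref.~\cite{kp} exact. We then show, for any lens and any cosmology, that multiple
imaging fixes $\La$ through a term of just the order left open there.

Our tool is a differential form of the invariant (frequency)$\,\times\,$(angle)
of Ref.~\cite{kp}. We use the signature $(-+++)$ and units $G=c=1$. By a
\emph{beam} we mean a family of light rays followed into the past from an
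observation event $O$. The rays are labelled by two sky coordinates $x^A$. They
carry an affine parameter $v$, with $v=0$ at $O$, and a prime denotes $\pa/\pa v$.
The vectors $k=\pa_v$ and $e_A=\pa_A$ are orthogonal, so the geometry of the beam
is described by
\begin{equation}\label{gam}
\gamma_{AB}(v,x)=g(e_A,e_B).
\end{equation}
This metric gives the true size and shape of a source that is seen in a given
patch of the sky. It thus contains all angular diameter distances and
distortions. It does not depend on the velocity of the observer or of the source.
For $v\to0$ we have $\gamma/v^2\to\omega^2d\Omega^2$, where $\omega$ is the
frequency associated with $k$ and $d\Omega^2$ is the angular metric on the
observer's sky.

Consider first the static coordinates of a point lens,
\begin{gather}
ds^2=-f\,d\tau^2+\frac{dR^2}{f}+R^2(d\psi^2+\sin^2\psi\,d\phi^2),\label{sds}\\
f=f_0-\la^2R^2,\qquad f_0=1-r_g/R,\qquad \la^2=\La/3.\nonumber
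\end{gather}
The observer is at $\psi=0$, $R=R_o>r_g$. A ray has constant $\phi$ and two
integrals of motion, $E=-f\tau'$ and $\rho=R^2\psi'$. We take $E>0$ and normalize
$v$ by $E^2+\la^2\rho^2=1$. Then
\begin{equation}\label{rad}
R'^2=E^2-\frac{f\rho^2}{R^2}=1-\frac{f_0\rho^2}{R^2},\qquad
R''=\frac{\rho^2}{R^3}-\frac{3r_g\rho^2}{2R^4},\qquad \psi'=\frac{\rho}{R^2}.
\end{equation}
Thus $\rho$ is the impact parameter of Ref.~\cite{kp}. For the rays that start
towards the lens, the functions $R(v,\rho)$ and $\psi(v,\rho)$ are those of the
Schwarzschild metric \cite{isl,gww}.

We use $\rho$ and $\phi$ as sky coordinates and denote derivatives with respect
to them by subscripts. The condition $g(k,e_\rho)=0$ gives
$E\tau_\rho=-R'R_\rho/f-\rho\psi_\rho$. Substituting this into
$\gamma_{\rho\rho}=-f\tau_\rho^2+R_\rho^2/f+R^2\psi_\rho^2$, we find
\[
E^2\gamma_{\rho\rho}=\frac{E^2-R'^2}{f}\,R_\rho^2-2\rho R'R_\rho\psi_\rho
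+(E^2R^2-f\rho^2)\,\psi_\rho^2 .
\]
By (\ref{rad}), the right-hand side is the square of
$\rho R_\rho/R-RR'\psi_\rho$. The result extends across the horizons by
continuity, and we have proved the following.

\medskip\noindent
(A) {\it The metric on the light cone in the space-time (\ref{sds}) is exactly
\begin{equation}\label{cone}
\gamma=\frac{A_0^2\,d\rho^2}{1-\la^2\rho^2}+B^2d\phi^2,\qquad
A_0=\frac{\rho R_\rho}{R}-RR'\psi_\rho,\qquad B=R\sin\psi ,
\end{equation}
where $A_0(v,\rho)$ and $B(v,\rho)$ do not depend on $\La$.}
\medskip

\noindent
In particular, for an observer with any velocity,
\begin{equation}\label{sky}
\omega^2d\Omega^2=\frac{d\rho^2}{(1-\la^2\rho^2)\,[R_o^2-\rho^2f_0(R_o)]}
+\frac{\rho^2}{R_o^2}\,d\phi^2 .
\end{equation}
The long-distance factor $1-\la^2R_o^2$ is therefore absent to all orders in
$r_g$, $\la$ and the angles, even for rays that wind around the lens. The whole
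short-distance correction to $\gamma$ is the factor $1-\la^2\rho^2$.

For $\La>0$ one can pass to the FRW coordinates by setting
$R=ar\,(1+r_g/4ar)^2$ with $a=e^{\la t}$ \cite{mcv}. This gives
\[
ds^2=-f_0\,dt^2+\bigl(dR/\sqrt{f_0}-\la R\,dt\bigr)^2
+R^2(d\psi^2+\sin^2\psi\,d\phi^2).
\]
Let an observer with $r={\rm const}$ measure the frequency $\omega$, and the
angle $\theta$ between the photon's motion and the outward radial direction. Then
\begin{equation}\label{tet}
-R'=\omega(\la R+\sqrt{f_0}\cos\theta),\quad
E=\omega(\sqrt{f_0}+\la R\cos\theta),\quad \rho=\omega R\sin\theta .
\end{equation}
The corresponding angle $\theta_0$ for $\La=0$ is given by $\cos\theta_0=-R'$ and
$\sin\theta_0=\rho\sqrt{f_0}/R$. Hence
\begin{equation}\label{rot}
\sin(\theta-\theta_0)=\la\rho,\qquad \cos(\theta-\theta_0)=E .
\end{equation}
For the edge of a black hole shadow this relation is contained in
Ref.~\cite{ptb}, and exact angle formulas of this kind appear in
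Refs.~\cite{ser,tbb}. The shift $\theta-\theta_0$ is the same at both ends of the
ray. It drops out of the bending angle $\psi_s+\theta_o-\theta_s$, which therefore
has exactly its Schwarzschild value for given $\rho$, $R_o$ and $R_s$.

If the ray is labelled by $b=\rho/E$ instead, then
$2r_g/\rho=2r_g/b+r_gb\la^2+\dots$, and the last term is that of Ref.~\cite{ser}.
It comes from the same factor $E$ as in (\ref{cone}), and it can be moved in or
out of a formula by a change of label. The invariant question is whether
\emph{some} space-time with a different $\La$ could give the same observations.

We turn to this question, and from now on assume only a smooth metric obeying
$G_{\mu\nu}+\La g_{\mu\nu}=8\pi T_{\mu\nu}$. Where $\gamma$ is nondegenerate, put
\begin{equation}\label{def}
J=\sqrt{\det\gamma},\qquad \chi_{AB}=\tfrac12\gamma'_{AB},\qquad
\Theta=\gamma^{AB}\chi_{AB}=J'/J .
\end{equation}
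Let $n$ be the null vector orthogonal to the $e_A$ with $g(k,n)=-1$. The
\emph{data} of a beam are the functions $\gamma_{AB}$, $T(k,e_A)$ and $T(k,n)$ of
$(v,x)$. The remaining component $T(k,k)$ of the matter flux is fixed by $\gamma$
through the Raychaudhuri equation. In vacuum the data consist of $\gamma$ alone.

For dust with density $\varepsilon$ and velocity $u$, normalize $k$ to unit
frequency at $O$, so that $g(k,u)=1+z$, and put $u_A=g(u,e_A)$. Then
\[
T(k,e_A)=\varepsilon(1+z)u_A,\qquad
T(k,n)=\tfrac12\varepsilon\,(1+\gamma^{AB}u_Au_B).
\]
These are the ideal observations of Refs.~\cite{ks,ell,cm}: distances,
distortions, redshifts, proper motions and matter counts.

One quantity will carry all the dependence on $\La$. It is the volume of the beam
divided by its cross section,
\begin{equation}\label{W}
W=\frac VJ,\qquad V=\int_0^vJ\,d\tilde v,\qquad W'+\Theta W=1 .
\end{equation}
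It is positive up to the first point conjugate to $O$.

\medskip\noindent
(B) {\it Consider a compact set of ray segments starting at $O$, which contain no
point conjugate to $O$ and meet only at $O$. For every constant $\tilde\La$ there
is a smooth metric $\tilde g=e^{2\Phi}g$ that has the same data on these segments
when the cosmological constant is taken to be $\tilde\La$.}
\medskip

To see this, note that the normal coordinates $X^\mu$ centred at $O$ cover a
star-shaped neighbourhood of the segments. Let $j=|\det g_{\mu\nu}|^{1/2}$ in
these coordinates, let $\sigma=\frac12\eta_{\mu\nu}X^\mu X^\nu$, and define
\begin{equation}\label{Phi}
\Phi=\frac{\La-\tilde\La}{2}\;\frac{\sigma(X)}{j(X)}\int_0^1\xi^2j(\xi X)\,d\xi .
\end{equation}
This function is smooth, also at $O$, and may be cut off away from the segments.

On the cone we have $\sigma=0$ and, by the Gauss lemma, $\nabla\sigma=vk$.
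Computing $\nabla^2\sigma$ in the frame $(k,n,e_A)$ and in the coordinates $X$
gives $2+v\Theta=4+vj'/j$. So $J$ is proportional to $v^2j$ on each ray.
Consequently, on the cone,
\[
\Phi=0,\qquad \nabla\Phi=\beta k,\qquad \beta=\tfrac12(\La-\tilde\La)W .
\]
The rays, their affine parameter and $\gamma$ are unchanged. Further,
$k^\mu\nabla_\mu\nabla_\nu\Phi=\beta'k_\nu$ and
$\nabla^2\Phi=2\beta'+\Theta\beta$ there. The Einstein tensor transforms as
\[
\tilde G_{\mu\nu}=G_{\mu\nu}-2\nabla_\mu\nabla_\nu\Phi+2\Phi_\mu\Phi_\nu
+\bigl(2\nabla^2\Phi+\Phi^\kappa\Phi_\kappa\bigr)g_{\mu\nu}.
\]
With (\ref{W}), this gives
\[
k^\mu\tilde G_{\mu\nu}=k^\mu G_{\mu\nu}+2(\beta'+\Theta\beta)k_\nu
=k^\mu G_{\mu\nu}+(\La-\tilde\La)k_\nu .
\]
Hence $k^\mu\tilde T_{\mu\nu}=k^\mu T_{\mu\nu}$, which proves (B).

The other components of the stress tensor do change in general. To stay within
vacuum or dust one has to solve a characteristic initial value problem instead,
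and there $\La$ is again a free parameter \cite{ell,vb,cc}.

This construction fails where two beams cross. A function that vanishes on both
beams has zero gradient at the crossing, whereas $\beta\neq0$. We now show that
the obstruction is present for every metric, and not only for conformally related
ones.

We need two of the standard transport equations on a null hypersurface
\cite{sac}, which we derive in order to fix the signs. Let $D_A$ and $K$ be the
covariant derivative and the Gauss curvature of $\gamma$ at fixed $v$. Indices are
moved with $\gamma$. Define $s_A=-g(\nabla_Ak,n)$,
$\bar\chi_{AB}=g(\nabla_An,e_B)$ and $\bar\Theta=\gamma^{AB}\bar\chi_{AB}$. The
products of $k$, $n$ and $e_A$ then imply
\begin{equation}\label{fr}
\begin{gathered}
\nabla_Ak=\nabla_ke_A=\chi_A{}^Be_B+s_Ak,\qquad
\nabla_An=\bar\chi_A{}^Be_B-s_An,\\
\nabla_kn=s^Ae_A,\qquad
\nabla_Ae_B=\Gamma^C_{AB}e_C+\chi_{AB}\,n+\bar\chi_{AB}\,k .
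\end{gathered}
\end{equation}
Write $\langle X,Y,Z,U\rangle
=g\bigl([\nabla_X,\nabla_Y]Z-\nabla_{[X,Y]}Z,\,U\bigr)$. Commuting the
derivatives in (\ref{fr}), we obtain
\begin{align*}
\langle k,e_B,k,n\rangle&=-s_B'-\chi_B{}^Cs_C,\\
\gamma^{AC}\langle e_A,e_B,k,e_C\rangle
&=D^A\chi_{AB}-\pa_B\Theta+\Theta s_B-\chi_B{}^Cs_C,\\
\gamma^{AB}\langle k,e_A,n,e_B\rangle
&=\bar\Theta'+\chi^{AB}\bar\chi_{AB}-s^As_A-D^As_A,\\
\tfrac12\gamma^{AD}\gamma^{BC}\langle e_A,e_B,e_C,e_D\rangle
&=K+\Theta\bar\Theta-\chi^{AB}\bar\chi_{AB}.
\end{align*}
The second line minus the first is $G(k,e_B)=8\pi T(k,e_B)$. The sum of the last
two lines is half the trace $\gamma^{AB}R_{AB}$ of the Ricci tensor, which equals
$G(k,n)=8\pi T(k,n)+\La$. Therefore
\begin{align}
(Js_A)'&=J\bigl[8\pi T(k,e_A)+\pa_A\Theta-D^B\chi_{AB}\bigr],\label{s}\\
(J\bar\Theta)'&=J\bigl[\La+8\pi T(k,n)-K+s^As_A+D^As_A\bigr].\label{tb}
\end{align}

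There are no integration constants. Indeed, in normal coordinates rescaled by
$1/v$ the metric tends smoothly to the Minkowski one as $v\to0$. Thus
$J=O(v^2)$, $s_A=O(1)$ and $\bar\Theta=O(1/v)$, so that $Js_A$ and $J\bar\Theta$
vanish at $O$. Up to the first conjugate point, Eq.~(\ref{s}) then gives $s_A$ in
terms of the data, without $\La$, and Eq.~(\ref{tb}) gives
\begin{equation}\label{Q}
\bar\Theta=Q+\La W,\qquad
Q=\frac1J\int_0^vJ\bigl[8\pi T(k,n)-K+s^As_A+D^As_A\bigr]d\tilde v .
\end{equation}

The expansion $\bar\Theta$ refers to light that leaves the beam. It is not among
the data, and this is why (B) is possible. But a lens can send such light back to
the observer, and then its expansion is seen in a second image.

Let the light from an event $S$ reach the observer along two rays, at the events
$O_1$ and $O_2$, which may coincide. The tangents $k_1$ and $k_2$ at $S$ are not
parallel. We make two assumptions:
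\begin{enumerate}
\item[(i)] the first ray has no point conjugate to $O_1$, up to and including $S$;
\item[(ii)] $S$ is not conjugate to $O_2$ along the second ray.
\end{enumerate}
The second ray may have passed through any number of caustics. In a globally
hyperbolic space-time, the earliest image has no conjugate point before the source
\cite{per}. So (i) and (ii) hold there, with the earliest image as the first one,
whenever $S$ is off the caustics.

Near $S$ the two beams are smooth null hypersurfaces. They intersect in a
2-surface $\Sigma$, which is orthogonal to $k_1$ and $k_2$ and hence spacelike. It
consists of the events that are seen at $O_1$ in the first image and at $O_2$ in
the second. Since $k_1$ is not tangent to it, $\Sigma$ is a graph $v=F(x)$ in the
first beam. We write $F_A=\pa_AF$ and
\begin{equation}\label{w}
w=-g(k_1,k_2)>0 .
\end{equation}
With unit frequencies at the observer, $w=(1+z_1)(1+z_2)(1-\cos\alpha)$, where
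$\alpha$ is the angle between the rays in the frame of the source.

\medskip\noindent
(C) {\it Under the assumptions {\rm (i)} and {\rm (ii)}, the expansion
$\Theta_2=J_2'/J_2$ of the second beam at $S$ obeys the exact identity
\begin{equation}\label{main}
\Theta_2=w\,(P+\La W),
\end{equation}
where $W>0$ and
\begin{equation}\label{P}
P=Q+D^AD_AF+2s^AF_A-2\chi^{AB}F_AF_B+\tfrac12\Theta\,F^AF_A
\end{equation}
are computed at $S$ from $F$ and the data of the first beam, without $\La$. Two
space-times that agree in these data, in $F$, in $w$ and in $\Theta_2$ have the
same cosmological constant, namely $\La=(\Theta_2/w-P)/W$.}
\medskip

For the proof, note that the vectors $Z_A=e_A+F_Ak$ span the tangent plane of
$\Sigma$, and $g(Z_A,Z_B)=\gamma_{AB}$. The null normals of $\Sigma$ are $k=k_1$
and
\[
N=n+F^Ae_A+\tfrac12F^AF_A\,k ,
\]
with $g(k,N)=-1$. The vector $k_2$ is a null normal that is not parallel to $k$,
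so $k_2=wN$ on $\Sigma$. The expansion of a null hypersurface can be computed on
any of its cross sections. Hence
\[
\Theta_2=\gamma^{AB}g(\nabla_{Z_A}k_2,Z_B)=-w\,\gamma^{AB}g(\nabla_{Z_A}Z_B,N).
\]
By (\ref{fr}),
\begin{align*}
\nabla_{Z_A}Z_B={}&\Gamma^C_{AB}e_C+\chi_{AB}\,n
+(\bar\chi_{AB}+\pa_A\pa_BF)\,k\\
&+F_A(\chi_B{}^Ce_C+s_Bk)+F_B(\chi_A{}^Ce_C+s_Ak).
\end{align*}
Using $g(e_C,N)=F_C$, $g(n,N)=-\frac12F^AF_A$ and $g(k,N)=-1$, we get
\[
\Theta_2/w=\bar\Theta+D^AD_AF+2s^AF_A-2\chi^{AB}F_AF_B+\tfrac12\Theta\,F^AF_A .
\]
Together with (\ref{Q}), this is (\ref{main}).

The factor $w$ follows from the redshifts and proper motions. The velocity of the
source is $u=u_\Sigma-[(1+z_2)k_1+(1+z_1)k_2]/w$, where $u_\Sigma$ is tangent to
$\Sigma$ and has the components $U_A=g(u,Z_A)=u_A+(1+z_1)F_A$. The normalization
of $u$ gives
\begin{equation}\label{wu}
w=\frac{2(1+z_1)(1+z_2)}{1+\gamma^{AB}U_AU_B}\,.
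\end{equation}
So the ideal observations of two images determine $\La$, once it is known which
events in them are the same. No dust model with a different $\La$, however
inhomogeneous, can reproduce them. This differs from the usual lensing
cosmography, where $\La$ is inferred from an assumed FRW relation between distance
and redshift.

Next we bound the $\La$ term in (\ref{main}). Take unit frequency at $O_1$, and
let $d(v)$ be the area distance along the first ray, so that $J\propto d^2$,
$d(0)=0$ and $d'(0)=1$. If $T(k,k)\geq0$, the Raychaudhuri equation gives
$d''\leq0$. Therefore $v\,d(F)/F\leq d(v)\leq v$ for $0\le v\leq F$, and
(\ref{W}) yields
\begin{equation}\label{bd}
\frac F3\leq W\leq\mu\,\frac F3,\qquad \mu=\frac{F^2}{d(F)^2}\,.
\end{equation}
Here $\mu$ is the magnification relative to an unfocused beam. In units of the
unfocused expansion $2/F$, the absolute value of the $\La$ term thus lies between
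\begin{equation}\label{size}
\tfrac12|\la^2|F^2w\qquad\mbox{and}\qquad\tfrac12\mu|\la^2|F^2w .
\end{equation}
These bounds hold for any lens. In the usual geometry the rays are separated at
the lens by a distance of order $\rho$, and all other distances are comparable, so
$F^2w\sim F^2\alpha^2\sim\rho^2$. For moderate $\mu$ the term is then of order
$\la^2\rho^2$, as anticipated in Ref.~\cite{kp}. The lower bound shows that no
choice of the mass distribution can cancel it.

In two important cases $\La$ is fixed by the data of a \emph{single} light cone,
with no need to measure $w$. The first is a crease, that is, a surface $\Sigma$
where the cone of $O$ crosses itself transversally and both rays satisfy (i).
Behind a nonspherical lens a crease typically ends at a cusp \cite{per}. All we
require is that, along some sequence of points of $\Sigma$, the two ray segments
tend to one segment that ends at a simple zero of $J$, with $J'\neq0$. Here $J$ is
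continued smoothly through the zero as a signed determinant.

\medskip\noindent
(D) {\it Let two space-times have light cones with the same data, and let the same
pairs of rays meet, at the same values of $v$, along a connected crease that ends
at a cusp. Then their cosmological constants are equal. In vacuum, $\La$ is thus
determined by the intrinsic geometry of one such cone.}
\medskip

Indeed, differentiating (\ref{w}) along $\Sigma$ gives
\[
Z(\ln w)=-g(\nabla_Zk_1,k_2/w)-g(\nabla_Zk_2,k_1/w).
\]
For $Z=Z_A$, the first term is $-g(\nabla_Ak,N)=s_A-\chi_A{}^BF_B$, which is fixed
by the data. The same holds for the second term, with the beams interchanged. So
$\tilde w=cw$ with a constant $c>0$, where the tilde refers to the second
space-time. We apply (\ref{main}) to both space-times, with either beam as the
first one, and subtract:
\begin{equation}\label{two}
\Bigl(1-\frac1c\Bigr)\frac{\Theta_2}{w}=(\La-\tilde\La)W_1,\qquad
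\Bigl(1-\frac1c\Bigr)\frac{\Theta_1}{w}=(\La-\tilde\La)W_2 .
\end{equation}
Since $\Theta_i/W_i=J_i'/V_i$, the product of these equations is
\[
\Bigl(1-\frac1c\Bigr)^2\frac{J_1'J_2'}{V_1V_2}=(\La-\tilde\La)^2w^2 .
\]
At the cusp $w\to0$, while the fraction on the left has a nonzero limit. Hence
$c=1$, and (\ref{two}) gives $\La=\tilde\La$.

The second case is an Einstein ring. Let the space-time be invariant under
rotations about an axis and under reflections in the planes through it, and let
$O$ lie on the axis. This covers every spherical lens, static or not. Then
\[
\gamma=A^2dx^2+B^2d\phi^2,\qquad s_A\,dx^A=s\,dx ,
\]
where $B$ is the norm of the Killing vector $\pa_\phi$. Equation (\ref{s}) becomes
\begin{equation}\label{sax}
(ABs)'=A^2(B_x/A)'+8\pi AB\,T(k,e_x).
\end{equation}

\medskip\noindent
(E) {\it Let the rays with a given $x$ first return to the axis at $v=v_*$, and
let $A>0$ for $0<v\leq v_*$. Then
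\begin{align}
\La\int_0^{v_*}\!AB\,dv={}&\frac{B_x^2-A^2}{2AB'}\bigg|_{v_*}\nonumber\\
&-\int_0^{v_*}\!\left[\pa_x\Bigl(\frac{B_x+Bs}{A}\Bigr)+\frac{Bs^2}{A}
+8\pi AB\,T(k,n)\right]dv .\label{ring}
\end{align}}

To prove this, we integrate (\ref{tb}) with $J=AB$, $JK=-\pa_x(B_x/A)$ and
$JD^As_A=\pa_x(Bs/A)$. It remains to find the limit of $J\bar\Theta$ at $v_*$. We
have
\[
\bar\Theta=\frac{g(\nabla_xn,e_x)}{A^2}+\frac{n(B)}{B}\,.
\]
The vectors $k$, $n$ and $e_x$ are tangent to the fixed hypersurface of a
reflection. Since $A\neq0$, they form a smooth frame of it also at $v_*$.
Therefore $s$ and the first term of $\bar\Theta$ are bounded, and
$J\bar\Theta\to A\,n(B)$.

On this hypersurface $B$ continues through the axis as a smooth signed function.
Regularity of the axis means that its gradient there has unit norm:
\[
(B_x/A)^2-2B'\,n(B)=1 .
\]
Finally, $B'\neq0$ at $v_*$, because a nontrivial Jacobi field cannot vanish
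together with its derivative. Solving for $n(B)$ gives the first term on the right
of (\ref{ring}), and (E) follows.

Let us return to the point lens. By (E), no vacuum space-time with this symmetry
and a different $\La$ has the cone (\ref{cone}) up to and including a ring of the
kind just described. The factor $1-\la^2\rho^2$ therefore cannot be removed by any
change of the mass, the distances or the observer's velocity.

The point lens also provides a check, since (A) and (E) were derived
independently. Put $x=\rho$ and $A=A_0/E$. By (\ref{sax}), $s$ is the same as for
$\La=0$. We subtract from (\ref{ring}) its $\La=0$ version multiplied by $E$, and
use $E_\rho=-\la^2\rho/E$ and $B'(v_*)=-\rho/R_s$. The result is
\begin{equation}\label{chk}
\La\int_0^{v_*}\!A_0B\,dv=\la^2\rho\left[\frac{R_s}{2}A_0(v_*)
+\int_0^{v_*}\frac{B_\rho+Bs}{A_0}\,dv\right].
\end{equation}
To leading order in the angles, $B=\rho v/R_o$ in front of the lens, and
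$B=\rho v/R_o-2r_g(v-R_o)/\rho$ behind it. To this order $A_0=B_\rho$, the term
$Bs$ drops out, $v_*=R_o+R_s$, and $2r_g/\rho^2=1/R_o+1/R_s$. The integral on the
left of (\ref{chk}) is then $\rho(R_o+R_s)^2/3R_o$, and the bracket on the right is
$(R_o+R_s)^2/R_o$. We recover $\La=3\la^2$, as we should.

These formulas do not offer a practical measurement. For a cluster with
$\rho\sim0.1$~Mpc one has $\la^2\rho^2<10^{-9}$, and the data would have to be known
along the whole first beam. The matter flux must be known too, since an unknown
uniform pressure enters (\ref{tb}) in the same way as $\La$.

In summary, the long-distance cancellation for a point lens is exact, and the only
trace of $\La$ in the metric of its light cone is the factor $1-\La\rho^2/3$. For
an arbitrary lens, the data on a cone without multiple images leave $\La$ free,
while one double image determines it through the identity (\ref{main}). The
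short-distance influence of the cosmological term on lensing is negligible in
practice, but it is real.

\end{document}
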